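\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Optimal global gradient estimates]{Global gradient estimates for the evolution $p(x,t)$-Laplacian: optimal exponents and the optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear parabolic equation, nonstandard growth, global gradient estimates, modulus of continuity, second-order regularity}
\subjclass[2020]{35K65, 35K67, 35B65, 35K55}

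\begin{abstract}
We determine when the gradient of a solution to the Dirichlet problem for
\[
u_t-\Delta_{p(\cdot)}u=f(z)+F(z,u,\nabla u),\qquad z=(x,t)\in Q_T=\Omega\times(0,T),
\]
keeps the integrability of the initial gradient. Let $1<p(z)<r(z)$, where $r$ is log-H\"older continuous and does not grow in time near the set $\{p\le \frac{2N}{N+2}\}$. Let $|\nabla u_0|^{r(\cdot,0)}\in L^1(\Omega)$ and $f\in L^{\sigma(\cdot)}(Q_T)$ with $\sigma=2+(r-p)/\max\{\frac p2,p-1+\frac rN\}$. If $p$ is continuous and its modulus of continuity in $x$ is $O(\ln^{-3/2}\frac1\rho)$, then there is a solution with
\[
|\nabla u|^{r(z)}\in L^\infty(0,T;L^1(\Omega)),\qquad |\nabla u|^{p(z)+r(z)-2+\frac{2r(z)}{N}}\in L^1(Q_T).
\]
The first inclusion can fail for every concave modulus that is not $O(\ln^{-3/2}\frac1\rho)$. In particular, log-H\"older continuity of $p$ is not sufficient. For Lipschitz exponents we treat all $p,r>1$, prove global second-order regularity, and show that the condition on $f$ is optimal at every point.
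\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{split}
&u_t-\dv\left(|\nabla u|^{p(z)-2}\nabla u\right)=f(z)+F(z,u,\nabla u)\quad\text{in }Q_T=\Omega\times(0,T),\\
&u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
\end{split}
\end{equation}
where $z=(x,t)$ and $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain of class $C^{2+\alpha}$, $\alpha\in(0,1)$. The exponent $p(z)$ ranges over $[p^-,p^+]\subset(1,\infty)$ and may take values on both sides of $2$.

Arora and Shmarev \cite{AS25} studied the propagation in time of the inclusion $|\nabla u_0|\in L^r(\Omega)$. They assume that $p$ is Lipschitz continuous, $p^->\frac{2(N+1)}{N+2}$, $f\in L^\sigma(Q_T)$ with a constant $\sigma\in(2,N+2]$, and that the constant $r$ satisfies
\begin{equation}\label{eq:AS}
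\max\{2,p^+\}\le r<R_\sigma:=\frac{N(p^-(\sigma-1)-\sigma+2)}{N+2-\sigma},\qquad R_{N+2}:=\infty .
\end{equation}
They construct a solution such that $|\nabla u|\in L^\infty(0,T;L^r(\Omega))$, $|\nabla u|^{p+r-2+\rho}\in L^1(Q_T)$ for $\rho<\frac4{N+2}$, and $|\nabla u|^{\frac{p+r}2-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N$. The case $\sigma=2$, $r\le\max\{2,p^+\}$ is left open in that work.

The case $\sigma=2$, $r=p$ had been treated by Cianchi and Maz'ya \cite{CM} for constant $p$, and in \cite{AS23} for variable $p$. The recent paper \cite{AS26} extends the method to double-phase equations and propagates the order of integrability $p(z)+\mathrm{const}$. It retains the Lipschitz continuity of the exponents, the lower bound on $p^-$, and the restriction $\rho<\frac4{N+2}$. For constant $p$ and the Neumann problem in a convex domain, Goffi and Leonori \cite{GL} reach $r=R_\sigma$ and $\rho=\frac{2r}N$, provided that $\sigma<N+2$ and $R_\sigma>\max\{2,p\}$. All these proofs differentiate the flux with respect to $x$.

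The nonlinear Calder\'on--Zygmund theory, which originates in \cite{AM}, asks much less of the exponent. For data in divergence form a vanishing logarithmic modulus of continuity is enough, see \cite{BB,BO}. For constant $p>\frac{2N}{N+2}$ and data in non-divergence form, sharp local estimates are proved in \cite{ABDM}, see also \cite{AMo}. These results bound integrals over space-time cylinders and do not control the gradient on individual time levels. We are thus led to the question:
\begin{quote}\centering\it
what is the least one must assume on $p$ and $f$ for the gradient to keep its initial order of integrability?
\end{quote}

We allow $r$ to depend on $z$ and set
\begin{equation}\label{eq:exponents}
\sigma(z)=2+\frac{(r(z)-p(z))_+}{\max\left\{\frac{p(z)}2,\ p(z)-1+\frac{r(z)}N\right\}},\qquad s(z)=p(z)+r(z)-2+\frac{2r(z)}N .
\end{equation}
Note that $2\le\sigma<N+2$. Our results are as follows.
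\begin{itemize}
\item[(a)] If $1<p<r$ and $f\in L^{\sigma(\cdot)}(Q_T)$, then the gradient stays in $L^{r(\cdot,t)}(\Omega)$ and belongs to $L^{s(\cdot)}(Q_T)$, provided that $p$ has the modulus of continuity $L\ln^{-3/2}\frac1\rho$ in $x$. The constant $L$ is arbitrary, and in $t$ the exponent $p$ need only be continuous. The assumptions on $r$ are \eqref{eq:r-log} and \eqref{eq:r-mon} below. Every constant $r$ satisfies them.
\item[(b)] This modulus is the exact threshold. For every concave modulus that is not $O(\ln^{-3/2}\frac1\rho)$ the conclusion fails, even with $f\in\bigcap_{q<\infty}L^q(Q_T)$.
\item[(c)] For Lipschitz $p$ and $r$ the estimates hold without any order relation between $p$ and $r$, together with second-order regularity. This settles the case left open in \cite{AS25}.
\item[(d)] The exponent $\sigma$ cannot be lowered at any point. The exponent $\max\{r,s\}$ cannot be raised at any point where $r>p$.
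\end{itemize}

The proof of (c) refines the integral estimates of \cite{AS25,GL}. For (a) a different argument is needed, because the equation cannot be differentiated. Fix a time $T'$, a level $\lambda$ and a small ball. We compare $u$ with the solution $v$ of an auxiliary problem whose exponent is mollified only in that ball and only where $|\nabla v|>\lambda$. The radius of mollification tends to zero as $t\to T'$. A term $K(t)(u-v)$, with $K(t)\to\infty$, forces $v(t)\to u(T')$. Relaxation terms of this kind are familiar from data assimilation \cite{AOT}. The equation for $v$ can be differentiated, and all the errors are quadratic in the oscillation of $p$. At the scale $e^{-l}$ and the level $\lambda=e^j$ they have size $j^2l^{-3}$, and only the scales $l\gtrsim j$ matter. The threshold $\frac32$ comes from the boundedness of $\int_j^\infty j^2l^{-3}\,dl$. The counterexample in (b) uses Riesz products, in the spirit of the examples of singular parabolic measures for linear equations due to Fabes and Kenig \cite{FK}.

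The paper is organized as follows. Section \ref{sec:prelim} contains the assumptions, the regularized problem and the statements. Section \ref{sec:Hessian} provides a differential inequality for convex functionals of the gradient and bounds for the lower-order terms. The uniform estimates are derived in Section \ref{sec:uniform}. The existence theorems are proved in Section \ref{sec:proofs}, and the counterexamples are given in Section \ref{sec:sharp}. Appendix \ref{sec:app} establishes the classical solvability of the regularized problems.

\section{Preliminaries, assumptions and results}\label{sec:prelim}
\subsection{The function spaces}
For a continuous bounded exponent $q\ge1$ on a set $D$, the space $L^{q(\cdot)}(D)$ consists of the measurable functions with $\int_D|v|^{q}<\infty$. We write
\[
\begin{split}
W^{1,q(\cdot)}_0(\Omega)&=\{v\in W^{1,1}_0(\Omega):\ |\nabla v|\in L^{q(\cdot)}(\Omega)\},\\
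\mathbf W_{p(\cdot)}(Q_T)&=\{v\in L^2(Q_T)\cap L^1(0,T;W_0^{1,1}(\Omega)):\ |\nabla v|\in L^{p(\cdot)}(Q_T)\}.
\end{split}
\]
An exponent is log-H\"older continuous if it has the modulus of continuity $L\ln^{-1}(e+\frac1\rho)$. For such $q$ with $q^->1$, the set $C_0^\infty(\Omega)$ is dense in $W_0^{1,q(\cdot)}(\Omega)$, see \cite{DHHR}. By truncation, it is also dense in $L^2(\Omega)\cap W_0^{1,q(\cdot)}(\Omega)$.

\subsection{Assumptions and notation}
\begin{definition}
A function $u\in\mathbf W_{p(\cdot)}(Q_T)\cap L^\infty(0,T;L^2(\Omega))$ is a weak solution of problem \eqref{eq:main} if for all $\phi\in C_0^\infty(\Omega\times[0,T))$
\[
\int_{Q_T}\left(-u\phi_t+|\nabla u|^{p-2}\nabla u\cdot\nabla\phi-(f+F(z,u,\nabla u))\phi\right)dz=\int_\Omega u_0\,\phi(x,0)\,dx .
\]
\end{definition}
If $F=0$ and $p$ is log-H\"older continuous in $\overline Q_T$, the weak solution is unique. This follows from monotonicity and the formula of integration by parts in time of \cite{DNR}, applied to the difference of two solutions.

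With $\sigma$ from \eqref{eq:exponents}, we assume that
\begin{equation}\label{eq:data}
\begin{split}
&p,r\in C^0(\overline Q_T),\quad p^->1,\quad r^->1,\quad u_0\in L^2(\Omega)\cap W_0^{1,r(\cdot,0)}(\Omega),\quad f\in L^{\sigma(\cdot)}(Q_T),\\
&F\text{ is continuous},\quad |F(z,u,\xi)|\le C_F(1+|u|^{q_1}+|\xi|^{q_2}),\quad 0\le q_1,q_2<p^--1 .
\end{split}
\end{equation}
The exponent $r$ is subject to two conditions:
\begin{gather}
\text{$r$ is log-H\"older continuous in $\overline Q_T$},\label{eq:r-log}\\
\text{$r$ is nonincreasing in $t$ on each vertical segment where $p<\tfrac{2N}{N+2}+\delta_0$},\label{eq:r-mon}
\end{gather}
for some $\delta_0\in(0,\frac1{N+2})$. Condition \eqref{eq:r-mon} is no restriction if $p^->\frac{2N}{N+2}$ or if $r$ does not depend on $t$.

\textbf{Notation.} By \textbf{data} we mean $N$, $\Omega$, $T$, the constants and moduli of continuity in the hypotheses, $\|u_0\|_{2,\Omega}$, $\int_\Omega|\nabla u_0|^{r(x,0)}dx$ and $\int_{Q_T}|f|^{\sigma}dz$. Constants $c,C>0$ depend only on the \textbf{data} unless otherwise stated. We write $A\simeq B$ if $cA\le B\le CA$, and $|v_{xx}|^2=\sum_{i,j}(D^2_{ij}v)^2$. We fix
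\begin{equation}\label{eq:kappa}
\kappa=\frac2{N+2}-\frac{\delta_0}8,\qquad b(z)=p+r-2+2\kappa,\qquad \gamma=1-\frac{2-(N+2)\kappa}{r^+}\in\Big(1-\frac1{r^+},1\Big).
\end{equation}

\subsection{Regularized problem}\label{ss:reg}
The following result is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{pro:classical}
Let $a(z,|\xi|)$ be smooth and positive on $\overline Q_T\times\mathbb R^N$. Suppose that $|\nabla_x\ln a(z,\tau)|\le C\ln(2+\tau)$ and, for some $\nu\in(0,1)$,
\begin{equation}\label{eq:ell}
\nu\le1+\frac{\tau a_\tau}{a}\le\frac1\nu .
\end{equation}
Let $K(t)\ge0$ be smooth and $v_0\in C_0^\infty(\Omega)$. Let $g_0(z,v,\xi)$ be bounded, H\"older continuous in $z$, Lipschitz continuous in $(v,\xi)$, and $g_0(x,0,0,0)=0$ on $\partial\Omega$. Then the equation
\[
v_t-\dv(a(z,|\nabla v|)\nabla v)+Kv=g_0(z,v,\nabla v)
\]
has a solution $v\in C^{2+\alpha',1+\alpha'/2}(\overline Q_T)$, $\alpha'>0$, with $v(\cdot,0)=v_0$ and $v=0$ on $\partial\Omega\times(0,T)$.
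\end{proposition}

We extend $p$ and $r$ to a neighborhood of $\overline Q_T$ by composing them with the nearest-point projection onto $\overline Q_T$. Take $u_{0n}\in C_0^\infty(\Omega)$ and $f_n\in C_0^\infty(Q_T)$ converging to $u_0$ and $f$ in the spaces \eqref{eq:data}. Take smooth compactly supported $F_n$ that vanish near $t=0$, converge to $F$ locally uniformly for $t>0$, and obey \eqref{eq:data} with a uniform constant. Let $p_n$ be a mollification of $p$. In Theorem \ref{th:2} we mollify $r$ with the same kernel, and in Theorem \ref{th:1} we put $r_n=r$. The radius of mollification is chosen after $u_{0n}$ and $f_n$, and so small that $\int|\nabla u_{0n}|^{r_n(\cdot,0)}$ and $\int|f_n|^{\sigma_n}$ stay bounded.

Set $\langle\xi\rangle=(n^{-2}+|\xi|^2)^{1/2}$. By Proposition \ref{pro:classical}, the problem
\begin{equation}\label{eq:reg}
u_t-\dv\left(\langle\nabla u\rangle^{p_n-2}\nabla u\right)=g:=f_n+F_n(z,u,\nabla u),\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_{0n}
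\end{equation}
has a classical solution $u_n$. The approximate exponents inherit the bounds $p^\pm$, $r^\pm$ and, up to a constant factor, the moduli of continuity. By \eqref{eq:r-mon} there is $\rho_0>0$ such that for all large $n$ and every $z\in\overline Q_T$
\begin{equation}\label{eq:alt}
\text{either}\quad p_n(z)-2+2\kappa\ge\delta_0/4,\quad\text{or\quad $r_n$ is nonincreasing in $t$ in the ball $B_{\rho_0}(z)$.}
\end{equation}
In Sections \ref{sec:Hessian} and \ref{sec:uniform} the index $n$ is omitted, and all constants are independent of it.

\subsection{Main results}
\begin{theorem}[Gradient integrability]\label{th:1}
Assume \eqref{eq:data}--\eqref{eq:r-mon}, $r>p$ in $\overline Q_T$, and
\begin{equation}\label{eq:modulus}
|p(x,t)-p(x',t)|\le L\,\ln^{-3/2}\left(e+\frac1{|x-x'|}\right)\qquad\text{for all }(x,t),(x',t)\in\overline Q_T,
\end{equation}
with some $L<\infty$. Then problem \eqref{eq:main} has a weak solution such that
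\begin{equation}\label{eq:result}
\esssup_{(0,T)}\int_\Omega|\nabla u|^{r(x,t)}\,dx+\int_{Q_T}|\nabla u|^{p(z)+r(z)-2+\frac{2r(z)}N}\,dz\le C,
\end{equation}
where $C$ depends only on the \textbf{data} and $\min(r-p)$.
\end{theorem}

\begin{theorem}[Lipschitz exponents and second-order regularity]\label{th:2}
Assume \eqref{eq:data} and \eqref{eq:r-mon}, and let $p,r$ be Lipschitz continuous in $\overline Q_T$. If $r<p$ somewhere, assume also $2q_1\le p^-\frac{N+2}N$. Then problem \eqref{eq:main} has a weak solution that satisfies \eqref{eq:result} and
\[
(1+|\nabla u|^2)^{\frac{r-p}4}|\nabla u|^{p-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N .
\]
If $r\ge p$ in $Q_T$, then moreover
\[
u_t\in L^2(Q_T),\qquad|\nabla u|^{\frac{p+r}2-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,\qquad|\nabla u|^{\frac{p+r-2}2}\in L^2(0,T;W^{1,2}(\Omega)).
\]
The corresponding norms are bounded in terms of the \textbf{data}.
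\end{theorem}

\begin{theorem}[Optimality of the modulus]\label{th:3}
Let $F=0$ and let $r>2$ be constant. Let $\omega$ be a concave modulus of continuity with
\[
\limsup_{\rho\to0}\ \omega(\rho)\ln^{3/2}\frac1\rho=\infty .
\]
Then there exist a log-H\"older continuous exponent $p$ with $1<p<r$ and $|p(z)-p(z')|\le\omega(|z-z'|)$ in $\overline Q_T$, and functions $u_0\in W_0^{1,r}(\Omega)$, $f\in\bigcap_{q<\infty}L^q(Q_T)$, such that the weak solution of \eqref{eq:main} satisfies $\esssup_{(0,T)}\|\nabla u(t)\|_{r,\Omega}=\infty$.
\end{theorem}

\begin{theorem}[Optimality of the exponents]\label{th:4}
Let $F=0$, $u_0=0$ and $z_0\in Q_T$. Let $p>1$ be Lipschitz continuous and $r>1$ be continuous in $\overline Q_T$.
\begin{itemize}
\item[\rm(i)] If $\tilde\sigma\ge1$ is continuous in $\overline Q_T$ and $\tilde\sigma(z_0)<\sigma(z_0)$, then for some $f\in L^{\tilde\sigma(\cdot)}(Q_T)$ the weak solution satisfies $\esssup_{(0,T)}\int_\Omega|\nabla u|^{r}dx=\infty$.
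\item[\rm(ii)] If $r(z_0)>p(z_0)$ and $\varepsilon>0$, then for some $f\in L^{\sigma(\cdot)}(Q_T)$ the function $|\nabla u|^{\max\{r,s\}+\varepsilon}$ is not integrable in any neighborhood of $z_0$.
\end{itemize}
\end{theorem}

Solving the inequality $\sigma(z)\le\sigma_0$ for $r$, we obtain from Theorems \ref{th:2} and \ref{th:4} the exact form of condition \eqref{eq:AS}.

\begin{corollary}\label{cor:const}
Let $F=0$, let $p$ be Lipschitz continuous with $p^->1$, and let $r>1$, $\sigma_0\in[1,N+2]$ be constants. The inclusion $|\nabla u|\in L^\infty(0,T;L^r(\Omega))$ holds for all $u_0\in L^2(\Omega)\cap W_0^{1,r}(\Omega)$ and $f\in L^{\sigma_0}(Q_T)$ if and only if
\[
\sigma_0\ge2\qquad\text{and}\qquad r\le\max\left\{\tfrac12p^-\sigma_0,\ R_{\sigma_0}\right\}.
\]
\end{corollary}

\begin{remark}
The sources considered in \cite{AS25} satisfy the hypotheses of Theorem \ref{th:2}, and $\frac{2r}N>\frac4{N+2}$ for $r\ge2$. Thus Theorem \ref{th:2} contains Theorems 2.1--2.3 of \cite{AS25}, without their additional restrictions on the growth of $F$ in $u$. If $p^->\frac{2N}{N+2}$ and $\sigma_0\in[2,N+2)$, one may take for $r(z)$ the number $R_{\sigma_0}$ computed with $p(z)$ in place of $p^-$. The oscillation of $p$ is not restricted.
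\end{remark}

\begin{remark}
Two points are not settled here. For $r\le p$ we need Lipschitz continuous exponents. Also, we do not claim that \eqref{eq:r-mon} is the weakest possible condition on the growth of $r$ in time.
\end{remark}

\section{Estimates involving $D^2_{ij}u$ and the lower-order terms}\label{sec:Hessian}
\subsection{A differential inequality}
We use the following formula, see \cite[Theorem 3.1.1.1]{Gr} and \cite[Proposition 3.1]{AS25}. If the fields $\vec A,\vec B\in C^1(\overline\Omega)^N$ are normal to $\partial\Omega$, and $\mathcal B$ is the second fundamental form of $\partial\Omega$, then
\begin{equation}\label{eq:parts}
\int_\Omega\dv\vec A\,\dv\vec B\,dx=\int_\Omega\sum_{i,j}D_jA_i\,D_iB_j\,dx-\int_{\partial\Omega}(\vec A\cdot\vec B)\tr\mathcal B\,dS .
\end{equation}
In the next lemma primes denote derivatives with respect to $\tau$.

\begin{lemma}\label{le:B}
Let $a$ be as in Proposition \ref{pro:classical}. Let $v\in C^{2,1}(\overline Q_T)$ vanish on the lateral boundary and solve $v_t-\dv(a(z,|\nabla v|)\nabla v)=g$. Let $\Phi(z,\xi)=\phi(z,|\xi|)$ and $\Phi_\xi$ be of class $C^1$, with $0\le\phi'\le C_1\tau\phi''$. Suppose that $\beta(z,\tau)\ge1$ and
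\[
|\nabla_xa|\le\beta a,\qquad|\nabla_x\phi'|\le\beta\phi'\qquad\text{wherever }\phi''>0 .
\]
Then, with all functions evaluated at $\tau=|\nabla v|$,
\[
\frac d{dt}\int_\Omega\phi\,dx+c\int_\Omega a\Big(\phi''|\nabla\tau|^2+\frac{\phi'}\tau|v_{xx}|^2\Big)dx\le\int_\Omega\phi_t\,dx+C\int_\Omega\phi''\Big(\frac{g^2}a+\beta^2a\tau^2\Big)dx ,
\]
where $c,C$ depend only on $\Omega$, $\nu$ and $C_1$.
\end{lemma}

\begin{proof}
Put $A(z,\xi)=a(z,|\xi|)\xi$, $\vec A=A(z,\nabla v)$ and $\vec B=\Phi_\xi(z,\nabla v)$. Both fields are normal to $\partial\Omega$. We take difference quotients in $t$ and integrate by parts in $x$, using $v=0$ on $\partial\Omega$. This gives
\[
\frac d{dt}\int_\Omega\phi\,dx=\int_\Omega\phi_t\,dx-\int_\Omega(\dv\vec A+g)\dv\vec B\,dx .
\]
Let $H=D^2v$ and $\mathbf e=\nabla v/\tau$, so that $H\mathbf e=\nabla\tau$. We have $\nu aI\le A_\xi\le\nu^{-1}aI$ and $\Phi_{\xi\xi}=\phi''\mathbf e\otimes\mathbf e+\frac{\phi'}\tau(I-\mathbf e\otimes\mathbf e)$. Hence
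\[
\mathcal Q:=\tr(H\Phi_{\xi\xi}H)\ge c\Big(\phi''|\nabla\tau|^2+\frac{\phi'}\tau|v_{xx}|^2\Big),\qquad\tr(A_\xi H\Phi_{\xi\xi}H)\ge\nu a\mathcal Q .
\]
Where $\phi''=0$, the field $\vec B$ and its derivatives vanish. Elsewhere
\[
D_jA_i=(A_\xi H)_{ij}+\tau\mathbf e_i\,\partial_{x_j}a,\qquad D_iB_j=(\Phi_{\xi\xi}H)_{ji}+\mathbf e_j\,\partial_{x_i}\phi',
\]
and therefore
\[
\sum_{i,j}D_jA_iD_iB_j\ge\nu a\mathcal Q-C\beta a\tau\phi''|\nabla\tau|-C\beta^2a\tau^2\phi'',\qquad|\dv\vec B|\le C(\phi''\mathcal Q)^{1/2}+C\beta\tau\phi'' .
\]
By the trace inequality in $W^{1,1}(\Omega)$, the boundary term in \eqref{eq:parts} is at most
\[
C\int_{\partial\Omega}a\tau\phi'\,dS\le C\int_\Omega\left(\beta a\tau^2\phi''+a\tau\phi''|\nabla\tau|\right)dx .
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Interpolation inequalities}
For the solution $u$ of \eqref{eq:reg} define
\[
w=(1+|\nabla u|^2)^{1/2},\qquad X=\sup_{(0,T)}\int_\Omega w^r dx,\qquad Y=\int_{Q_T}w^s dz,\qquad E=1+X+Y^{\frac N{N+2}} .
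\]
These numbers are finite, and our aim is to bound $E$. For $\delta\in(0,1)$ and $\lambda\ge1$ put
\[
\begin{split}
\Gamma(z,\lambda)&=\lambda^{\frac p2}+\lambda^{p-1+\kappa}+\delta^{\frac12}E^{-\frac1N}\lambda^{p-1+\frac rN},\\
\mathcal G(z)&=\delta^{-\frac N2}E^\gamma(1+|f|^\sigma)+(w+|u|)^{p+r-2}.
\end{split}
\]

\begin{lemma}\label{le:low}
We have
\begin{equation}\label{eq:energy}
\sup_{(0,T)}\|u\|_{2,\Omega}^2+\int_{Q_T}w^p\,dz\le C .
\end{equation}
For each $\delta\in(0,1)$ there is $C_\delta\ge1$ such that, with $C$ independent of $\delta$,
\begin{equation}\label{eq:R}
\int_{Q_T}\left(w^b+\mathcal G+\delta E^{-\frac2N}w^{\max\{r,s\}}\right)dz\le C\mathcal R,\qquad\mathcal R:=\delta E+C_\delta E^\gamma .
\end{equation}
Moreover, if $r(z)\ge p(z)$, and either $\lambda=1$ or $\Gamma(z,\lambda)\le|g(z)|$, then
\begin{equation}\label{eq:g}
g^2\lambda^{r-p}\le C\mathcal G\qquad\text{at the point }z .
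\end{equation}
\end{lemma}

\begin{proof}
Let $q=\max\{q_1,q_2\}$. The inequalities of Young and Poincar\'e give $\int_\Omega|Fu|\,dx\le C+C\int_\Omega|\nabla u|^{q+1}dx$. Since $q+1<p^-$ and $f$ is bounded in $L^2(Q_T)$, testing \eqref{eq:reg} with $u$ yields \eqref{eq:energy}.

We claim that
\[
w^b\le\delta E^{-2/N}w^s+C_\delta E^\gamma w^p .
\]
This is clear where $b\le p$. Elsewhere $r>2-2\kappa$, so that $s-b=\frac2N(r-N\kappa)\ge c>0$. If $w^b>\delta E^{-2/N}w^s$, then $w^{b-p}\le(E^{2/N}/\delta)^{\frac{b-p}{s-b}}$, and the power of $E$ here is $\frac{r-2+2\kappa}{r-N\kappa}\le\gamma$. The claim follows. Because $E^{-2/N}(Y+TX)\le CE$, this bounds the first and the last term in \eqref{eq:R}.

Next, extend $u$ by zero and cover $\overline Q_T$ by finitely many cylinders $B_i\times I_i$ on which $p+r$ oscillates by at most $2\kappa$. Let $m_i$ be the supremum of $p+r-2$ on the $i$-th cylinder, so that $m_i\le b$ there. If $m_i\le2$, then $\int_{B_i}|u|^{m_i}\le C$ by \eqref{eq:energy}. Otherwise Poincar\'e's inequality gives $\int_{B_i}|u|^{m_i}\le C\int_{B_i}|\nabla u|^{m_i}+C\|u\|_{2,\Omega}^{m_i}$. Thus $\int_{Q_T}|u|^{p+r-2}\le C\int_{Q_T}w^b$, and \eqref{eq:R} follows.

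Finally, $|F|\le C(w+|u|)^{p-1}$, which gives \eqref{eq:g} for $\lambda=1$. Let $\Gamma\le|g|$. If $|g|\le2|F|$, then $\lambda\le C(w+|u|)$, and \eqref{eq:g} follows. Otherwise $|g|\le2|f|$, and
\[
\lambda\le(2|f|)^{\frac2p},\qquad\lambda\le\big(2\delta^{-\frac12}E^{\frac1N}|f|\big)^{1/(p-1+\frac rN)} .
\]
We use the bound with the smaller power of $|f|$. Since $\frac{r-p}{r+N(p-1)}\le\gamma$, we get $g^2\lambda^{r-p}\le C\delta^{-N/2}E^\gamma|f|^\sigma$.
\end{proof}

As $\gamma<1$, the bound $E\le C$ follows once we know that $E\le C\mathcal R$ with $C$ independent of $\delta$.

\section{Uniform estimates on the gradient of a classical solution}\label{sec:uniform}
\subsection{Lipschitz exponents}
\begin{proposition}\label{pro:lip}
Under the conditions of Theorem \ref{th:2},
\[
E+J\le C,\qquad\text{where}\quad J=\int_{Q_T}\langle\nabla u\rangle^{2p-4}w^{r-p}|u_{xx}|^2dz .
\]
\end{proposition}

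\begin{proof}
We apply Lemma \ref{le:B} to $u$, with $a=\langle\tau\rangle^{p-2}$ and
\[
\phi'=\langle\tau\rangle^{p-2}\tau(1+\tau^2)^{\frac{r-p}2},\qquad\phi(z,0)=0,\qquad\beta=C(1+|\ln\langle\tau\rangle|+\ln(1+\tau^2)).
\]
Put $\alpha_1=\tau^2/\langle\tau\rangle^2$ and $\alpha_2=\tau^2/(1+\tau^2)\le\alpha_1$. Then
\[
\tau\phi''/\phi'=(1-\alpha_1)+(p-1)(\alpha_1-\alpha_2)+(r-1)\alpha_2\simeq1 .
\]
Consequently $1+\phi\simeq w^r$, $\phi''/a\simeq w^{r-p}$ and $\phi''\beta^2a\tau^2\le Cw^b$. By \eqref{eq:alt}, $b\ge r+\delta_0/4$ wherever $r_t>0$, so that
\[
\phi_t\le Cw^r+C(r_t)_+w^r\ln w\le C(w^r+w^b).
\]
Where $r\ge p$, inequality \eqref{eq:g} with $\lambda=w$ gives
\[
g^2w^{r-p}\le\Gamma^2(z,w)w^{r-p}+C\mathcal G\le C\big(w^r+w^b+\delta E^{-2/N}w^s+\mathcal G\big).
\]
Where $r<p$ we have $g^2w^{r-p}\le C(f^2+w^b+|u|^{2q_1})$. In this case $\int_{Q_T}|u|^{2q_1}\le C$, because \eqref{eq:energy} bounds $u$ in $L^{p^-(N+2)/N}(Q_T)$, see \cite[Ch.~I, Proposition 3.1]{DB}. Gronwall's lemma and \eqref{eq:R} now yield $X+J\le C\mathcal R$.

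The function $Z=(w-2)_+w^{s/2-1}$ satisfies
\[
|Z|+|\nabla Z|\le Cw^{r/N}\big(\langle\nabla u\rangle^{p-2}w^{\frac{r-p}2}|u_{xx}|+w^{b/2}\big).
\]
By the embedding $W^{1,\frac{2N}{N+2}}(\Omega)\subset L^2(\Omega)$ and H\"older's inequality,
\[
Y\le C+4\int_{Q_T}Z^2dz\le C+CX^{2/N}\Big(J+\int_{Q_T}w^b\,dz\Big)\le C\mathcal R^{1+2/N}.
\]
Hence $E+J\le C\mathcal R$, and it remains to take $\delta$ small.
\end{proof}

\subsection{Non-Lipschitz exponents: scales and weights}
In the rest of this section the conditions of Theorem \ref{th:1} hold. Fix $\varepsilon>0$ such that $r-p\ge8\varepsilon$, and put $m=\frac{p+r}2$. For the time being we assume that
\begin{equation}\label{eq:short}
|p(x,t)-p(x,t')|\le\varepsilon\qquad\text{for all }x\in\overline\Omega,\quad t,t'\in[0,T].
\end{equation}

\begin{proposition}\label{pro:rough}
Under the conditions of Theorem \ref{th:1} and \eqref{eq:short}, $E\le C$.
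\end{proposition}

The proof involves three parameters, chosen in this order: a large number $M$, a large dyadic number $\lambda_0$, and a small $\delta$. The constants $c_0$, $C_0$ and those implicit in $\simeq$ depend on none of them. The constants $C_M$ may depend on $M$, and $C$ may depend on $M$ and $\lambda_0$. We enlarge $\lambda_0$, in terms of $M$ and the \textbf{data}, whenever necessary.

Fix $T'\in(0,T]$. No constant will depend on $T'$. For each dyadic $\lambda$ with $\lambda_0\le\lambda\le\max|\nabla u|$, cover $\overline\Omega$ by balls $B$ of radius $\lambda^{-\kappa}$ with centers $x_B\in\overline\Omega$, so that the balls $3B$ have bounded overlap. We call $(\lambda,B)$ a \emph{cell}, and $\sum$ denotes summation over the finitely many cells. With each cell we associate $j=\ln\lambda$ and the following functions of $t\in[0,T')$:
\[
P=\lambda^{p(x_B,t)-2},\qquad y=\int_t^{T'}P\,dt',\qquad h^{-2}=\lambda^{2\kappa}+\frac1y,\qquad l=\ln h^{-2},
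\]
\[
\theta=\frac{j^2}{l^3},\qquad\Theta=\frac{j^2}{l^2},\qquad\mathcal K=\frac{\theta P}y .
\]
Since $l\ge2\kappa j$, we have $\Theta\le C_0$ and $\theta\le C_0/\ln\lambda_0\le1$. Furthermore, $l'=P/(y(1+\lambda^{2\kappa}y))$, and so
\begin{equation}\label{eq:Theta}
\frac Py-P\lambda^{2\kappa}\le l'\le\frac Py,\qquad\Theta'=-2\theta l'\le-2\mathcal K+2\theta P\lambda^{2\kappa},\qquad\theta Ph^{-2}=\mathcal K+\theta P\lambda^{2\kappa}.
\end{equation}

Let $\tilde r(t)$ be the mollification of $r(x_B,\cdot)$ with radius $\lambda^{-\delta_0/8}$. By \eqref{eq:alt}, at each $t$ either $\tilde r'\le0$ or $P\lambda^{2\kappa}\ge\lambda^{\delta_0/4}$. In both cases $j\tilde r'\le P\lambda^{2\kappa}$. Therefore the weight $\zeta=\lambda^{\tilde r}e^{M(\Theta+T-t)}$ satisfies
\begin{equation}\label{eq:zeta}
\zeta'\le\big(2P\lambda^{2\kappa}-M(1+\mathcal K)\big)\zeta .
\end{equation}
By \eqref{eq:modulus} and \eqref{eq:r-log}, for $x\in\Omega\cap3B$
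\begin{equation}\label{eq:freeze}
\lambda^{p(x,t)-2}\simeq P,\qquad\lambda^{r(x,t)}\simeq\lambda^{\tilde r},\qquad c_0\lambda^{r(x,t)}\le\zeta\le C_M\lambda^{r(x,t)} .
\end{equation}

\begin{lemma}\label{le:cells}
Let $(\lambda,B)$ and $(\mu,B')$ be cells with $\mu\ge\lambda/8$, and let $x\in\Omega\cap3B\cap B'$. Then
\[
(\zeta\mathcal K)_{\lambda,B}(t)\,(\mu/\lambda)^{m(x,t)}\le C_0(\lambda/\mu)^\varepsilon(\zeta\mathcal K)_{\mu,B'}(t).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=16\mu/\lambda\ge2$. By \eqref{eq:freeze},
\[
(y/P)_{\lambda,B}\simeq\int_t^{T'}\lambda^{p(x,t')-p(x,t)}dt',
\]
and likewise for $(\mu,B')$. So \eqref{eq:short} gives $(P/y)_{\lambda,B}\le C_0\Lambda^\varepsilon(P/y)_{\mu,B'}$.

The values of $\ln y$ for the two cells differ by at most $C_0\ln\Lambda$, and the same is then true of $j$ and $l$. Hence $\theta_{\lambda,B}\le C_0\Lambda^\varepsilon\theta_{\mu,B'}$. On the convex set $\{j\ge\ln\lambda_0,\ l\ge2\kappa j\}$ the gradient of $j^2/l^2$ is bounded by $C_0/\ln\lambda_0$. Therefore $M|\Theta_{\lambda,B}-\Theta_{\mu,B'}|\le\varepsilon\ln\Lambda$ if $\lambda_0$ is large.

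Finally, $\lambda^r(\mu/\lambda)^m\le C_0\Lambda^{-4\varepsilon}\mu^r$, because $r-m\ge4\varepsilon$. We multiply the four estimates.
\end{proof}

\subsection{The auxiliary problem}
Fix a cell. Let $p_h(\cdot,t)$ be the mollification of $p(\cdot,t)$ with radius $h(t)$. Condition \eqref{eq:modulus} gives
\begin{equation}\label{eq:ph}
j\,|p_h-p|+j\,h\,|\nabla p_h|\le C_0\sqrt\theta .
\end{equation}
Take $\chi\in C_0^\infty(3B)$ with $\chi=1$ on $2B$, and a fixed smooth $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Both take values in $[0,1]$. Define
\[
\tilde p=p+\chi(x)\psi(\tau/\lambda)(p_h-p),\qquad\tilde a(z,\tau)=\langle\tau\rangle^{\tilde p-2},\qquad\tilde A(z,\xi)=\tilde a(z,|\xi|)\xi .
\]
Then
\[
1+\frac{\tau\tilde a_\tau}{\tilde a}=1+(\tilde p-2)\frac{\tau^2}{\langle\tau\rangle^2}+\chi\,\frac\tau\lambda\psi'\Big(\frac\tau\lambda\Big)(p_h-p)\ln\langle\tau\rangle,
\]
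and the last term is $O(\sqrt\theta)$ by \eqref{eq:ph}. So $\tilde a$ satisfies \eqref{eq:ell} with $\nu=\min\{\frac12,\frac{p^--1}2,\frac1{p^++1}\}$.

With $g$ from \eqref{eq:reg} regarded as a given function, let $v$ solve
\begin{equation}\label{eq:aux}
v_t-\dv\tilde A(z,\nabla v)=g+K(u-v),\qquad K=4Ph^{-2},\qquad v|_{\partial\Omega}=0,\qquad v(\cdot,0)=u(\cdot,0).
\end{equation}
Proposition \ref{pro:classical} provides a classical solution on each interval $[0,T'']$ with $T''<T'$, and it is unique by monotonicity. Thus $v$ is defined for $t<T'$. We introduce the functions of $t$
\[
W=\frac1{\lambda^2}\int_\Omega(u-v)^2dx,\qquad U=\int_{\Omega\cap3B\cap\{|\nabla u|>\lambda\}}\Big(\frac{|\nabla u|}\lambda\Big)^mdx,\qquad\mathcal D=\frac1{\lambda^2P}\int_\Omega\mathsf d\,dx,
\]
where $\mathsf d=(\tilde A(z,\nabla u)-\tilde A(z,\nabla v))\cdot\nabla(u-v)\ge0$.

\begin{lemma}\label{le:comp}
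For $\rho=\zeta h^{-2}$ and for $\rho=\zeta^{1+2/N}$,
\begin{equation}\label{eq:comp}
\rho W(t)+\int_0^t\rho\,(KW+P\mathcal D)\,dt'\le C_0\int_0^t\rho\,\theta PU\,dt',\qquad t<T'.
\end{equation}
Moreover,
\begin{equation}\label{eq:sets}
\int_{\Omega\cap2B\cap\{|\nabla v|>2\lambda\}}\Big(\frac{|\nabla v|}\lambda\Big)^{p_h}dx\le C_0(U+\mathcal D),\qquad\big|\Omega\cap B\cap\{|\nabla u|>8\lambda,\ |\nabla v|\le4\lambda\}\big|\le C_0\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\nabla u$, $\xi'=\nabla v$ and $\varphi(\tau)=\tilde a(z,\tau)\tau^2$. By \eqref{eq:ell}, $1+\nu\le\tau\varphi'/\varphi\le1+\frac1\nu$. Integrating $\tilde A_\xi\ge\nu\tilde aI$ along the segment $[\xi',\xi]$ gives the standard bound $\mathsf d\ge c_0\tilde a(z,|\xi|+|\xi'|)|\xi-\xi'|^2$. Put $\varrho=|\xi-\xi'|/|\xi|$. Considering the cases $\varrho\le2$ and $\varrho>2$, we obtain
\begin{equation}\label{eq:mono}
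\mathsf d\ge c_0\varphi(|\xi|)\min\{\varrho^2,\varrho^{1+\nu}\}.
\end{equation}
Also, $\mathsf d\ge c_0\varphi(\max\{|\xi|,|\xi'|\})$ whenever one of $|\xi|,|\xi'|$ is at least twice the other.

Let $A(z,\xi)=\langle\xi\rangle^{p-2}\xi$. The difference $A(z,\xi)-\tilde A(z,\xi)$ vanishes unless $x\in3B$ and $|\xi|>\lambda$. On that set put $\varsigma=|\xi|/\lambda$ and $\varepsilon'=|p_h-p|$. Note that $\varepsilon'\le C_0(\ln\lambda_0)^{-3/2}$ is as small as we wish. By \eqref{eq:ph} and \eqref{eq:freeze},
\[
|A-\tilde A|=\vartheta\,\frac{\varphi(|\xi|)}{|\xi|},\qquad\vartheta=|\langle\xi\rangle^{p-\tilde p}-1|\le C_0\sqrt\theta\,(1+\ln\varsigma)\varsigma^{\varepsilon'},\qquad\varphi(|\xi|)\le C_0\lambda^2P\varsigma^{p+\varepsilon'}.
\]
Since $m-p\ge4\varepsilon$, inequality \eqref{eq:mono} and Young's inequality give
\[
|A-\tilde A|\,|\xi-\xi'|=\vartheta\varrho\,\varphi(|\xi|)\le\tfrac12\mathsf d+C_0(\vartheta^2+\vartheta^{1+1/\nu})\varphi(|\xi|)\le\tfrac12\mathsf d+C_0\theta\lambda^2P\varsigma^m .
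\]
Subtract \eqref{eq:aux} from \eqref{eq:reg} and test with $u-v$. The source $g$ cancels, and we get
\[
W'+2KW+P\mathcal D\le C_0\theta PU,\qquad W(0)=0.
\]
By \eqref{eq:Theta} and \eqref{eq:zeta}, both weights satisfy $\rho'\le K\rho$. This proves \eqref{eq:comp}.

On $2B\cap\{|\xi'|>2\lambda\}$ we have $\varphi(|\xi'|)\simeq\lambda^2P(|\xi'|/\lambda)^{p_h}$. If $|\xi|\le|\xi'|/2$, then $\varphi(|\xi'|)\le C_0\mathsf d$. Otherwise $|\xi|>\lambda$ and $\varphi(|\xi'|)\le C_0\varphi(|\xi|)\le C_0\lambda^2P\varsigma^m$. This is the first bound in \eqref{eq:sets}. On the set in the second bound, $\mathsf d\ge c_0\varphi(|\xi|)\ge c_0\lambda^2P$.
\end{proof}

\subsection{The estimate in one cell}
Fix $m_1=\min\{p^-,\frac32\}$ and an integer $k\ge r^+/\nu$. Define $\psi_0$ and $\phi_0$ by
\[
\psi_0(\tau)=\min\{(\tau-2)_+,1\},\qquad\phi_0''(\tau)=\psi_0^k(\tau)\,\tau^{m_1-2},\qquad\phi_0(0)=\phi_0'(0)=0 .
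\]
Then $\phi_0$ is convex, vanishes on $[0,2]$, and
\[
\phi_0'\le C_0\tau\phi_0'',\qquad c_0\psi_0^{k+2}\le\phi_0\le C_0\tau^{m_1}.
\]
Take $\eta\in C_0^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\le C_0\lambda^\kappa$. With $\hat\tau=|\nabla v|/\lambda$, set
\[
\mathcal E=\int_\Omega\eta^2\phi_0(\hat\tau)\,dx,\qquad Z=\eta\min\{(\hat\tau-3)_+,1\},\qquad G=\frac1{\lambda^2P}\int_{\Omega\cap2B}g^2\min\Big\{1,\frac{|g|}{\Gamma(z,\lambda)}\Big\}^kdx,
\]
\[
\mathcal R_{\lambda,B}=\zeta(0)\mathcal E(0)+\int_0^{T'}\zeta\Big(G+P\big(\lambda^{2\kappa}+\delta E^{-\frac2N}\zeta^{\frac2N}\big)U\Big)dt .
\]

\begin{lemma}\label{le:cell}
If $M$ exceeds a constant depending only on the \textbf{data}, then for all $t<T'$
\begin{equation}\label{eq:cell}
\zeta(\mathcal E+h^{-2}W)(t)+\int_0^t\zeta\Big(M\mathcal K\mathcal E+Ph^{-2}\mathcal D+P\|Z\|^2_{W^{1,2}(\Omega)}\Big)dt'\le C_0\int_0^t\zeta\mathcal KU\,dt'+C_0\mathcal R_{\lambda,B}.
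\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:B} to \eqref{eq:aux} with $\phi=\eta^2(x)\phi_0(\tau/\lambda)$. Where $\phi''>0$ we have $\tilde p=p_h$ and $\tilde a\simeq P\hat\tau^{p_h-2}$. There we may take
\[
\beta=1+|\nabla p_h|\ln\langle\tau\rangle+2|\nabla\eta|/\eta .
\]
Recall that $m_1\le p_h$ and $m_1<2$. By \eqref{eq:ph},
\[
\frac{\phi''}{\tilde a}\le C_0\frac{\eta^2\psi_0^k(\hat\tau)}{\lambda^2P},\qquad\phi''\beta^2\tilde a\,|\nabla v|^2\le C_0P(\lambda^{2\kappa}+\theta h^{-2})\,\hat\tau^{p_h}.
\]
The integral of the second expression is estimated by \eqref{eq:sets}. The relaxation term contributes at most $C_0K^2W/P=4C_0h^{-2}KW$. For the source we distinguish the cases $|g|\le\Gamma\psi_0$ and $|g|>\Gamma\psi_0$, which gives
\[
g^2\psi_0^k\le\Gamma^2\psi_0^{k+2}+g^2\min\{1,|g|/\Gamma\}^k,\qquad\frac{\Gamma^2}{\lambda^2P}\le C_0\Big(1+P\lambda^{2\kappa}+\delta E^{-\frac2N}\zeta^{\frac2N}P\Big).
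\]
By \eqref{eq:sets}, we have $\int_\Omega\eta^2\psi_0^{k+2}dx\le C_0\mathcal E\le C_0(U+\mathcal D)$, and also
\[
\|Z\|^2_{W^{1,2}(\Omega)}\le C_0\int_{\{3<\hat\tau<4\}}\eta^2|\nabla\hat\tau|^2dx+C_0\lambda^{2\kappa}(U+\mathcal D).
\]
Altogether,
\[
\mathcal E'+c_0P\|Z\|^2_{W^{1,2}(\Omega)}\le C_0\Big[\mathcal E+G+h^{-2}KW+P\big(\lambda^{2\kappa}+\theta h^{-2}+\delta E^{-\frac2N}\zeta^{\frac2N}\big)(U+\mathcal D)\Big].
\]
Multiply by $\zeta$, use \eqref{eq:zeta}, and integrate in time. The term $C_0\zeta\mathcal E$ is absorbed by $M\zeta\mathcal E$. The term $2P\lambda^{2\kappa}\zeta\mathcal E$ is at most $C_0P\lambda^{2\kappa}\zeta(U+\mathcal D)$. The remaining terms with $W$ and $\mathcal D$ are bounded by
\[
C_0\,\zeta h^{-2}(KW+P\mathcal D)+C_0\,\delta E^{-2/N}\zeta^{1+2/N}P\mathcal D .
\]
Their integrals are estimated by \eqref{eq:comp}, with the first and the second weight respectively. We add \eqref{eq:comp} with $\rho=\zeta h^{-2}$ once more and use the last identity in \eqref{eq:Theta}. The result is \eqref{eq:cell}.
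\end{proof}

\subsection{Summation over the cells: proof of Proposition \ref{pro:rough}}
\emph{Step 1: the data.} We show that
\begin{equation}\label{eq:sumR}
\sum\mathcal R_{\lambda,B}\le C_M\mathcal R .
\end{equation}
Each sum over $\lambda$ is estimated pointwise by a geometric series, using \eqref{eq:freeze} and the bounded overlap of the balls. Since $r-m_1\ge8\varepsilon$ and $r-m\ge4\varepsilon$,
\begin{equation}\label{eq:geom}
\begin{split}
&\sum\zeta(0)\mathcal E(0)\le C_M\int_\Omega|\nabla u_0|^{r(x,0)}dx,\qquad\sum\zeta P\lambda^{2\kappa}U\le C_M\int_\Omega(w^b+w^{m+\varepsilon})\,dx,\\
&\sum\zeta^{1+\frac2N}PU\le C_M\int_\Omega w^{\max\{r,s\}}dx .
\end{split}
\end{equation}
Here $w^{m+\varepsilon}\le\delta w^r+C_\delta$.

To treat $\sum\zeta G$, fix $z$ and consider the numbers $\lambda^{r-p}g^2\min\{1,|g|/\Gamma(z,\lambda)\}^k$ for $\lambda=1,2,4,\dots$. They increase geometrically as long as $\Gamma\le|g|$. After that they decrease geometrically, because $\Gamma(z,2\lambda)\ge2^\nu\Gamma(z,\lambda)$ and $k\nu\ge r^+$. By \eqref{eq:g}, their sum is at most $C_0\mathcal G(z)$. Now \eqref{eq:sumR} follows from \eqref{eq:R}, after enlarging $C_\delta$.

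\emph{Step 2: absorption.} Let
\[
\mathcal I(t)=\sum\int_0^t\zeta\mathcal KU\,dt',\qquad\mathcal M_{\lambda,B}(t)=|\Omega\cap B\cap\{|\nabla u(t)|>8\lambda\}| .
\]
The points with $|\nabla u|\le8\lambda_0$ enter $\mathcal I$ only through the cells with $\lambda<8\lambda_0$. For these cells $\int_0^{T'}\mathcal K\,dt\le C$ by \eqref{eq:Theta}, so such points contribute at most $C$.

At any other point $(x,t)$ there is a cell $(\mu,B')$ with $x\in B'$ and $8\mu<|\nabla u|\le16\mu$. Every level $\lambda<|\nabla u|$ satisfies $\lambda\le8\mu$. We apply Lemma \ref{le:cells} and sum over $(\lambda,B)$, which yields
\[
\mathcal I(t)\le C+C_0\sum\int_0^t\zeta\mathcal K\,\mathcal M_{\lambda,B}\,dt' .
\]
By \eqref{eq:sets}, $\mathcal M_{\lambda,B}\le C_0(\mathcal E+\mathcal D)$. Moreover, $\mathcal K\le C_0Ph^{-2}/\ln\lambda_0$. Hence \eqref{eq:cell} and \eqref{eq:sumR} give
\[
\mathcal I(t)\le C+C_0\Big(\frac1M+\frac1{\ln\lambda_0}\Big)\big(\mathcal I(t)+C_M\mathcal R\big).
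\]
We now fix $M$ and take $\lambda_0$ so large that the coefficient of $\mathcal I(t)$ on the right is at most $\frac12$. Since $\mathcal I(t)$ is finite for $t<T'$, we conclude that $\mathcal I(t)\le C\mathcal R$. Denote by $\mathcal R'_{\lambda,B}$ the right-hand side of \eqref{eq:cell} at $t=T'$. Then
\begin{equation}\label{eq:Rprime}
\sum\mathcal R'_{\lambda,B}\le C\mathcal R .
\end{equation}

\emph{Step 3: the time level $T'$.} As $t\to T'$ we have $h(t)\to0$. By \eqref{eq:cell}, it follows that $v(t)\to u(T')$ in $L^2(\Omega)$. The convex functional $v\mapsto\int_{\Omega\cap B}\phi_0(|\nabla v|/\lambda)\,dx$ is lower semicontinuous under this convergence. Therefore $\lambda^{\tilde r(T')}\mathcal M_{\lambda,B}(T')\le C_0\mathcal R'_{\lambda,B}$. Summing over the cells,
\[
\int_\Omega w^r(x,T')\,dx\le C+C_0\sum\mathcal R'_{\lambda,B}\le C\mathcal R .
\]
Since $T'$ is arbitrary, $X\le C\mathcal R$.

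\emph{Step 4: higher integrability.} Take $T'=T$. We have $Z=1$ on $B\cap\{\hat\tau>4\}$, and $\|Z\|_{2,\Omega}^2\le C_0\mathcal E$. The Gagliardo--Nirenberg inequality and \eqref{eq:sets} give
\[
\mathcal M_{\lambda,B}\le\int_\Omega Z^{2+\frac4N}dx+C_0\mathcal D\le C_0\mathcal E^{\frac2N}\|Z\|^2_{W^{1,2}(\Omega)}+C_0\mathcal D .
\]
Multiply by $\zeta^{1+2/N}P$, integrate in time, and apply \eqref{eq:cell} and \eqref{eq:comp}:
\[
\int_0^T\zeta^{1+\frac2N}P\,\mathcal M_{\lambda,B}\,dt\le C_0(\mathcal R'_{\lambda,B})^{1+\frac2N}+\frac{C_0}{\ln\lambda_0}\int_0^T\zeta^{1+\frac2N}PU\,dt .
\]
On $B$ we have $\zeta^{1+2/N}P\ge c_0\lambda^{s}$. Summing with the help of \eqref{eq:Rprime} and \eqref{eq:geom}, we find
\[
Y\le C\mathcal R^{1+\frac2N}+\frac{C_M}{\ln\lambda_0}(Y+TX).
\]
For $\lambda_0$ large this yields $Y\le C\mathcal R^{1+2/N}$. Thus $E\le C\mathcal R$ with $C$ independent of $\delta$, and it remains to choose $\delta$ small. \qed

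\section{Proofs of the main results}\label{sec:proofs}
Let $u_n$ solve \eqref{eq:reg}, and put $A_n(z,\xi)=\langle\xi\rangle^{p_n-2}\xi$. By \eqref{eq:energy}, $u_n$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^{p^-}(0,T;W_0^{1,p^-}(\Omega))$. The fluxes $A_n(z,\nabla u_n)$ and the right-hand sides $g_n$ are bounded in $L^{q}(Q_T)$ for some $q>1$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, along a subsequence
\[
u_n\to u\ \text{ in }L^1(Q_T)\text{ and a.e.},\qquad u_n(t)\rightharpoonup u(t)\ \text{ in }L^2(\Omega)\text{ for every }t\in[0,T].
\]
Suppose that also $\nabla u_n\to\nabla u$ a.e. Then Vitali's theorem shows that $u$ is a weak solution of \eqref{eq:main}, and Fatou's lemma turns the bound $E\le C$ into \eqref{eq:result}. It remains to prove the convergence of the gradients.

\subsection{Proof of Theorem \ref{th:1}}
Assume first \eqref{eq:short}, so that Proposition \ref{pro:rough} applies. Test the difference of the equations for $u_n$ and $u_{n'}$ with the truncation of $u_n-u_{n'}$ at height $\eta>0$:
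\[
\begin{split}
\int_{\{|u_n-u_{n'}|<\eta\}}&\big(A_n(z,\nabla u_n)-A_n(z,\nabla u_{n'})\big)\cdot\nabla(u_n-u_{n'})\,dz\\
&\le C\eta+\int_{Q_T}|A_n(z,\nabla u_{n'})-A_{n'}(z,\nabla u_{n'})|\,|\nabla(u_n-u_{n'})|\,dz .
\end{split}
\]
As $n,n'\to\infty$ we have $|A_n-A_{n'}|\le o(1)(1+|\xi|)^{p-1+\varepsilon}$. Since $p+\varepsilon<r$, the last integral tends to zero. The integrand on the left is nonnegative. It has a positive lower bound, independent of $n$, on each set where the gradients are bounded and their difference is bounded away from zero. Letting $n,n'\to\infty$ and then $\eta\to0$, we see that $\nabla u_n$ is a Cauchy sequence in measure. So a subsequence converges a.e. By lower semicontinuity, $u(t)\in L^2(\Omega)\cap W_0^{1,r(\cdot,t)}(\Omega)$ for every $t\in[0,T]$, with bounds depending only on the \textbf{data}.

In general, the uniform continuity of $p$ allows us to split $[0,T]$ into finitely many intervals on which \eqref{eq:short} holds for all large $n$. We solve the problem on these intervals successively, taking the final value on each as the initial datum on the next. \qed

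\subsection{Proof of Theorem \ref{th:2}}
Let $V_n(z,\xi)=(1+|\xi|^2)^{\frac{r_n-p_n}4}A_n(z,\xi)$. Then
\[
|V_n(z,\nabla u_n)|+|\nabla(V_n(z,\nabla u_n))|\le C\langle\nabla u_n\rangle^{p_n-2}w^{\frac{r_n-p_n}2}|(u_n)_{xx}|+Cw^{b/2}.
\]
By Proposition \ref{pro:lip} and \eqref{eq:R}, the functions $V_n(z,\nabla u_n)$ are bounded in $L^2(0,T;W^{1,2}(\Omega))^N$.

The maps $V_n$ converge locally uniformly to a continuous map that is injective in $\xi$. Together with the bound on $\nabla u_n$ in $L^{p^-}$, this shows that
\[
\nabla u_n(x+x',t)-\nabla u_n(x,t)\to0\quad\text{as }x'\to0,
\]
locally in measure and hence in $L^1_{loc}$, uniformly in $n$. The spatial mollifications of $\nabla u_n$ converge in $L^1_{loc}$, because $u_n\to u$ in $L^1$. Therefore $\nabla u_n\to\nabla u$ in $L^1_{loc}$, and a.e. along a subsequence. This also identifies the weak limit of $V_n(z,\nabla u_n)$.

If $r\ge p$, then $r_n\ge p_n$. Since $\langle\nabla u_n\rangle\le w$, the same majorant serves for $\langle\nabla u_n\rangle^{\frac{p_n+r_n}2-2}\nabla u_n$, for $A_n(z,\nabla u_n)$, and for their gradients. Moreover, $F^2\le C(w+|u|)^{p+r-2}$, so the equation bounds $\partial_tu_n$ in $L^2(Q_T)$. Passing to the limit gives the first two remaining inclusions. The third follows from the second by taking the modulus. \qed

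\section{Optimality}\label{sec:sharp}
In both proofs we construct $u$ and define $f$ by the equation. By uniqueness, $u$ is the weak solution for these data.

\subsection{Proof of Theorem \ref{th:3}}
\emph{Step 1: a one-dimensional profile.} Let $n\in\mathbb N$ and let $\varepsilon>0$ be small. For $1\le k\le n$ and $x\in\mathbb R$ put
\[
\nu_k=4^{n+k},\qquad R_0=1,\qquad R_k(x)=\prod_{i=1}^k(1+\varepsilon\cos\nu_ix),\qquad d_k=R_k-R_{k-1}=\varepsilon R_{k-1}\cos\nu_kx .
\]
The $i$-th derivative of $1+\varepsilon\cos\nu x$ is bounded by $\nu^i(1+\varepsilon\cos\nu x)$. Leibniz's rule therefore gives $|R_{k-1}^{(i)}|\le(\nu_k/3)^iR_{k-1}$ for $i\ge0$. For $i<0$, let $d_k^{(i)}$ denote the periodic primitives with zero mean. For all $i\in\mathbb Z$
\[
d_k^{(i)}=\varepsilon\operatorname{Re}\big[e^{\mathrm i\nu_kx}(\mathrm i\nu_k+\partial_x)^iR_{k-1}\big],
\]
and the binomial series yields
\begin{equation}\label{eq:dk}
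|d_k^{(i)}|\le C_i\,\varepsilon\,\nu_k^i\,R_{k-1}.
\end{equation}
Take $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define
\[
\mathsf W=\frac12\sum_{k=1}^n\chi(\nu_k^2t)\big(d_k^{(-1)}+td_k'\big),\qquad
\mathsf G=\frac12\sum_{k=1}^n\Big[\nu_k^2\chi'(\nu_k^2t)\big(d_k^{(-2)}+td_k\big)-\chi(\nu_k^2t)\,t\,d_k''\Big].
\]
Direct differentiation shows that $\mathsf W_t-\mathsf W_{xx}=\mathsf G_x$. Both functions vanish for $|t|\ge16^{-n}/8$.

Let $J=J(t)$ be the number of indices $k$ with $\nu_k^2|t|\le1$. Only the terms with $k\le J+1$ are nonzero. For $k\le J$ we have
\[
\chi(\nu_k^2t)=1,\qquad\chi'(\nu_k^2t)=0,\qquad\nu_k^2|t|\le16^{k-J},\qquad R_{k-1}\le2^{J-k+1}R_J .
\]
By \eqref{eq:dk}, $\mathsf W_x=\frac12(R_J-1)+O(\varepsilon R_J)$. Thus, for small $\varepsilon$,
\begin{equation}\label{eq:profile}
1+\mathsf W_x\ge\tfrac14(1+R_J),\qquad|\mathsf G|\le C\varepsilon R_J,\qquad|\mathsf W|\le C4^{-n}.
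\end{equation}
At $t=0$ we have $J=n$. Since $\nu_k>2(\nu_1+\dots+\nu_{k-1})$, the mean value of $R_n^2$ over a period is $(1+\varepsilon^2/2)^n$.

\emph{Step 2: the parameters.} By the assumption on $\omega$ and its monotonicity, there are a sequence of integers $n\to\infty$ and numbers $M_n\to\infty$ such that
\[
\omega(e^{-7n})\ge M_n^3\,n^{-3/2}.
\]
We may assume that $M_n\le\ln n$, that $\sum M_n^{-1}<\infty$, and that the sequence is as sparse and starts as late as we need. Put
\[
\varepsilon_n=M_nn^{-1/2},\qquad\lambda_n=e^{n/M_n},\qquad\ell_n=(M_n\lambda_n^r)^{-1/N},\qquad t_n=16^{-n}.
\]
The numbers $\lambda_n$, $\ell_n^{-1}$ and $\max R_k\le e^{n\varepsilon_n}$ are all $e^{o(n)}$.

Choose disjoint balls $B_{3\ell_n}(x_n)$ in a compact subset of $\Omega$. Take $\Psi\in C_0^\infty(B_3)$ equal to the first coordinate on $B_2$, and let
\[
u_0=\sum_n\lambda_n\ell_n\Psi\Big(\frac{x-x_n}{\ell_n}\Big),\qquad\text{so that}\quad\|\nabla u_0\|_{r,\Omega}^r=C\sum_nM_n^{-1}<\infty .
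\]
Let $\bar u=\chi_0e^{t\Delta}u_0$, where $e^{t\Delta}$ is the heat semigroup in $\mathbb R^N$, and $\chi_0\in C_0^\infty(\Omega)$ equals $1$ near that compact set. Then $\bar u_t-\Delta\bar u$ is bounded. In the cylinder $Q_n=B_{\ell_n}(x_n)\times(t_n/2,2t_n)$ we have
\[
\bar u=\lambda_n(x-x_n)_1+\mathsf e .
\]
Here $\mathsf e$ is the heat extension of a function vanishing in $B_{2\ell_n}(x_n)$, and $\ell_n^2/t_n\ge e^n$. By the Gaussian bounds, $\mathsf e$ and its derivatives of order at most three are $O(e^{-n^2})$ in $Q_n$.

\emph{Step 3: the solution and the exponent.} Take $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and let $\eta_n=\eta((x-x_n)/\ell_n)$. Outside $\bigcup Q_n$ put $u=\bar u$ and $p=2$. In $Q_n$, evaluate $\mathsf W$ and $\mathsf G$ with $\varepsilon=\varepsilon_n$ at the first coordinate of $x$ and the time $t-t_n$, and put
\[
u=\bar u+\lambda_n\eta_n\mathsf W,\qquad a=1+\frac{\lambda_n\eta_n\mathsf G}{D_1u},\qquad p=2+\frac{\ln a}{\ln|\nabla u|}.
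\]
By \eqref{eq:profile}, $D_1u\ge\frac15\lambda_n(1+\eta_nR_J)$ in $Q_n$. Hence $|a-1|\le C\varepsilon_n$, the exponent $p$ is well defined, and $|\nabla u|^{p-2}=a$. The function $p-2$ is compactly supported in $Q_n$, and there
\[
|p-2|\le\frac{C\varepsilon_n}{\ln\lambda_n}=CM_n^2n^{-3/2}\le\tfrac14\omega(e^{-7n}),\qquad|\nabla_{x,t}\,p|\le\nu_n^2e^{o(n)}\le e^{6n}\le\frac{\omega(e^{-7n})}{2e^{-7n}} .
\]
We use the first bound at distances larger than $e^{-7n}$, and the second bound with the concavity of $\omega$ at smaller distances. It follows that $(p-2)\mathbf 1_{Q_n}$ has the modulus of continuity $\omega/2$. The supports are disjoint, so $p$ has the modulus $\omega$. Since $|p-2|\le1/n$ in $Q_n$, the same argument shows that $p$ is log-H\"older continuous and $1<p<r$.

\emph{Step 4: the free term.} Let $f=u_t-\dv(|\nabla u|^{p-2}\nabla u)$. It is bounded outside $\bigcup Q_n$. In $Q_n$ we have $aD_1u=D_1u+\lambda_n\eta_n\mathsf G$. Using $\mathsf W_t-\mathsf W_{xx}=\mathsf G_x$, we find
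\[
f=-\lambda_n\big((2\mathsf W_x+\mathsf G)D_1\eta_n+\mathsf W\Delta\eta_n\big)-\sum_{i=2}^ND_i\big((a-1)D_iu\big).
\]
The derivatives $D_i$ with $i\ge2$ fall only on $\eta_n$ and $\mathsf e$. Therefore $|f|+|\nabla u|\le e^{o(n)}$ in $Q_n$, while $|Q_n|\le C16^{-n}$. It follows that $f\in L^q(Q_T)$ for all $q<\infty$, and that $|\nabla u|^p\simeq|\nabla u|^2$ is integrable. The function $u$ is smooth for $t>0$, and $u(t)\to u_0$ in $L^2(\Omega)$ as $t\to0$. So $u$ is the weak solution.

The period of $R_n$ is much smaller than $\ell_n$, and $r>2$. Hence
\[
\int_\Omega|\nabla u(x,t_n)|^rdx\ge c\lambda_n^r\int_{B_{\ell_n/2}(x_n)}R_n^r\,dx\ge c\lambda_n^r\ell_n^N\Big(1+\frac{\varepsilon_n^2}2\Big)^n\ge\frac c{M_n}e^{M_n^2/3}\to\infty .
\]
Since $u$ is smooth near each time $t_n$, the essential supremum is infinite. \qed

\subsection{Proof of Theorem \ref{th:4}}
Let $\Psi(x)=\int_{|x|}^\infty\psi(\rho)\,d\rho$, where $\psi=\exp\big(-\frac1{(\rho-1/2)(1-\rho)}\big)$ on $(\frac12,1)$ and $\psi=0$ elsewhere. Then $|\nabla\Psi|^{q-2}|D^2\Psi|$ is bounded uniformly in $q\in[p^-,p^+]$. With $\chi$ as above and a large parameter $\lambda$, consider
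\[
u_\lambda=\Lambda\ell\,\chi\Big(\frac{t-t_\lambda}d\Big)\sum_{i=1}^{n}\Psi\Big(\frac{x-x_i}\ell\Big),\qquad f_\lambda=\partial_tu_\lambda-\Delta_{p(\cdot)}u_\lambda .
\]
The parameters $\Lambda,\ell,d,n$ will be such that $n\ell^N\to0$ and $d\to0$ as $\lambda\to\infty$. We can therefore take the balls $B_\ell(x_i)$ disjoint and let the supports of $u_\lambda$ shrink to $z_0$. Along a sparse sequence of $\lambda$ we can also make the time intervals disjoint. We set $u=\sum u_\lambda$ and $f=\sum f_\lambda$.

On the support of $u_\lambda$, every exponent may be replaced by its value at $z_0$, marked by the subscript $0$, at the cost of a factor $\lambda^{o(1)}$. This support has measure at most $Cn\ell^Nd$, and
\[
|f_\lambda|\le\lambda^{o(1)}\Big(\frac{\Lambda\ell}d+\frac{\Lambda^{p_0-1}}\ell\Big),\qquad\int_\Omega|\nabla u_\lambda(t_\lambda)|^rdx=\lambda^{o(1)}\Lambda^{r_0}n\ell^N .
\]

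\emph{The case $r_0>p_0$.} Put $\kappa_0=\max\{\frac{r_0}N,\frac{2-p_0}2\}$ and $S=p_0+r_0-2+2\kappa_0$. Then $S=\max\{r_0,s_0\}$ and $S/\sigma_0=p_0-1+\kappa_0$. Choose
\[
\Lambda=\lambda^{1+\eta},\qquad\ell=\lambda^{-\kappa_0},\qquad n=\lceil\lambda^{N\kappa_0-r_0}\rceil,\qquad d=\lambda^{r_0-S}/\ln\lambda,
\]
with $|\eta|$ small. Then $n\ell^N\simeq\lambda^{-r_0}$, the support has measure $\lambda^{-S+o(1)}$, and
\[
|f_\lambda|\le\lambda^{S/\sigma_0+\max\{\eta,\eta(p_0-1)\}+o(1)} .
\]
Since $S\ge r_0>p_0$ and $2-2\kappa_0\le p_0$, the quantities $\int_{Q_T}|\nabla u_\lambda|^p$ and $\sup_t\|u_\lambda\|_{2,\Omega}$ decay like a power of $\lambda$. Thus $u\in\mathbf W_{p(\cdot)}(Q_T)\cap L^\infty(0,T;L^2(\Omega))$.

For (i), take $\eta>0$ small. Then $\int|f_\lambda|^{\tilde\sigma}\le\lambda^{-c}$, whereas $\int_\Omega|\nabla u(t_\lambda)|^rdx=\lambda^{\eta r_0+o(1)}\to\infty$.

For (ii), take $\eta<0$ close to $0$. Then $\int|f_\lambda|^{\sigma}\le\lambda^{-c}$, whereas
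\[
\int_{Q_T}|\nabla u_\lambda|^{\max\{r,s\}+\varepsilon}dz=\lambda^{(1+\eta)(S+\varepsilon)-S+o(1)}\to\infty .
\]

\emph{The case $r_0\le p_0$.} Only (i) has to be proved, and now $\tilde\sigma_0<2$. Choose $\Lambda=\lambda$, $\ell=\lambda^{-\kappa_0}$, $d=\ell^2$ and $n=\lceil\lambda^{-1}\ell^{-N}\rceil$, with $\kappa_0$ large. Then
\[
\int_{Q_T}|f_\lambda|^{\tilde\sigma}dz\le\lambda^{(p_0+\kappa_0)\tilde\sigma_0-2\kappa_0+o(1)}\le\lambda^{-1}.
\]
The quantities $\int_{Q_T}|\nabla u_\lambda|^p$ and $\sup_t\|u_\lambda\|_{2,\Omega}$ again decay like a power of $\lambda$. On the other hand, $\int_\Omega|\nabla u(t_\lambda)|^rdx=\lambda^{r_0-1+o(1)}\to\infty$. \qed

\appendix
\section{Proof of Proposition \ref{pro:classical}}\label{sec:app}
For $R\ge1$, replace $a(z,\tau)$ by $a(z,\varrho_R(\tau))$, where $\varrho_R$ is smooth, concave, equal to $\tau$ on $[0,R]$, and constant for large $\tau$. The hypotheses on $a$ persist with the same constants, and the equation becomes uniformly parabolic with a flux of linear growth. Because the first-order compatibility condition holds, \cite[Ch.~V, Theorem 6.1]{LSU} provides a solution in $C^{2+\alpha',1+\alpha'/2}(\overline Q_T)$. It suffices to bound $|\nabla v|$ independently of $R$. We do this by a barrier and by doubling the variables, as in \cite{IL}.

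By the maximum principle, $|v|\le M_0$, and hence $|g_0-Kv|\le M_1$, with $M_0,M_1$ independent of $R$. With $\tau=|\nabla v|$ and $\mathbf e=\nabla v/\tau$, the equation reads
\[
v_t=a\Big(\Delta v+\frac{\tau a_\tau}a\,\mathbf e\cdot D^2v\,\mathbf e\Big)+\nabla_xa\cdot\nabla v+g_0-Kv .
\]
By \eqref{eq:ell}, $\tau a$ is increasing in $\tau$, so $\tau a\ge c>0$ for $\tau\ge1$. Let $\psi(\rho)=\ln(1+\Lambda\rho)$ with $\Lambda$ large. Then $\psi''=-\psi'^2$. As long as $\psi\le2M_0$, we have $\psi'\ge\Lambda e^{-2M_0}$ and $\rho\le e^{2M_0}/\Lambda$. For large $\Lambda$ it follows that $|v_0(x)|\le\psi(d(x))$ and $|v_0(x)-v_0(x')|\le\psi(|x-x'|)$, where $d$ is the distance to $\partial\Omega$.

Suppose that $\pm v-\psi(d)$ has a positive maximum. At the maximum point $t>0$, the function $d$ is positive and of class $C^2$, and $\tau=\psi'$. Then
\[
0\le\pm v_t\le a\big(-\nu\psi'^2+C\psi'\ln(2+\psi')\big)+M_1,
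\]
which is impossible for large $\Lambda$. Hence $|v|\le\psi(d)$.

Suppose next that $v(x,t)-v(x',t)-\psi(|x-x'|)$ has a positive maximum. By the previous bound, it is attained at distinct points $x,x'\in\Omega$ and a time $t>0$. There $\nabla v(x,t)=\nabla v(x',t)=\psi'\mathbf e$, where $\mathbf e=(x-x')/|x-x'|$. Let $a_1,a_2$ be the values of $a$ at the two points, and $H_1,H_2$ the Hessians of $v$. For unit vectors $\xi$ and real numbers $\alpha_1,\alpha_2$, the second derivative in the direction $(\alpha_1\xi,\alpha_2\xi)$ gives
\[
\alpha_1^2\,\xi\cdot H_1\xi-\alpha_2^2\,\xi\cdot H_2\xi\le(\alpha_1-\alpha_2)^2\begin{cases}\psi''&\text{if }\xi=\mathbf e,\\ \psi'/|x-x'|&\text{if }\xi\perp\mathbf e.\end{cases}
\]
For $\xi=\mathbf e$, let $\alpha_i^2$ be the values of $a+\tau a_\tau$ at the two points, and take $\alpha_1,\alpha_2$ of opposite signs. For $\xi\perp\mathbf e$, take $\alpha_i=\sqrt{a_i}$ and note that
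\[
(\sqrt{a_1}-\sqrt{a_2})^2\le C(a_1+a_2)|x-x'|^2\ln^2(2+\psi').
\]
Adding these inequalities over an orthonormal basis, we obtain
\[
0\le v_t(x,t)-v_t(x',t)\le(a_1+a_2)\big(-\nu\psi'^2+C\psi'\ln^2(2+\psi')\big)+2M_1 .
\]
This is again impossible for large $\Lambda$. Thus $|\nabla v|\le\Lambda$ with $\Lambda$ independent of $R$, and we take $R>\Lambda$. \qed

\end{document}
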